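\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\db}{\overline\partial}
\newcommand{\wi}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cJ}{\mathscr{J}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of equidistribution on normal K\"ahler spaces]
{A short proof of equidistribution for sequences of line bundles
on normal K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coman, Ma and Marinescu on the
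Bergman kernel functions and Fubini-Study currents of a sequence of singular
Hermitian line bundles over a compact normal K\"ahler space. The argument
does not pass to a resolution of singularities and uses no compactness
theorem for plurisubharmonic functions. It removes their domination
hypothesis and gives the optimal rate of convergence in $L^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper concerns the approximation of curvature currents by Fubini-Study
currents. For the powers of a positive line bundle with a smooth metric, such
an approximation goes back to Tian \cite{Ti90}. Shiffman and Zelditch
\cite{ShZ99} deduced from it that the zeros of random sections
equidistribute. Coman and Marinescu \cite{CM15} treated singular metrics.
Coman, Ma and Marinescu \cite{CMM17} then allowed a singular base and
sequences of line bundles which need not be powers. Our purpose is to give a
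simpler proof of their main theorem, under the following assumptions:

\smallskip

(A) $X$ is a compact normal complex space of pure dimension $n\geq1$ and
$\omega$ is a K\"ahler form on $X$. We write $Y=X\setminus X_{\rm sing}$ for
the regular locus, $dV=\omega^n/n!$, and $V=\int_YdV$.

\smallskip

(B) For each $p\geq1$, $(L_p,h_p)$ is a singular Hermitian holomorphic line
bundle on $X$ with $c_1(L_p,h_p)\geq a_p\omega$, and the numbers $a_p>0$ tend
to infinity. We set $A_p=\int_Xc_1(L_p,h_p)\wedge\omega^{n-1}$.

\smallskip

Given a singular Hermitian holomorphic line bundle $(L,h)$, let
$H^0_{(2)}(X,L)$ be the Hilbert space of those $S\in H^0(X,L)$ for which
$\|S\|^2=\int_Y|S|^2_h\,dV$ is finite. Take an orthonormal basis $\{S_j\}$
and write $S_j=s_je$ in a local holomorphic frame $e$. The Bergman kernel
function and the Fubini-Study current are
\[
P=\sum_j|S_j|_h^2\,,\qquad \gamma=\frac12\,dd^c\log\sum_j|s_j|^2\,,
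\]
where $dd^c=\frac i\pi\partial\db$. For $(L_p,h_p)$ they are denoted by $P_p$
and $\gamma_p$.

\begin{Theorem}\label{T:main}
Under assumptions (A) and (B), the following hold as $p\to\infty$:

\smallskip

(i) $\frac1{A_p}\log P_p\to0$ in $L^1(X,\omega^n)$.

\smallskip

(ii) $\frac1{A_p}\big(\gamma_p-c_1(L_p,h_p)\big)\to0$ weakly as currents on
$X$.

\smallskip

\noindent In particular, if $\frac1{A_p}c_1(L_p,h_p)$ converges weakly to a
current $T$, then so does $\frac1{A_p}\gamma_p$.
\end{Theorem}

This contains \cite[Theorems 1.1 and 1.2]{CMM17}. For singular $X$ it is
assumed in \cite{CMM17}, and again in \cite{BCM20}, that
$c_1(L_p,h_p)\leq A_pT_0$ for a fixed positive closed current $T_0$ with
local potentials. We do not need this domination hypothesis. (The separate
result \cite[Theorem 1.3]{CMM17} on metrics of class $\mathscr C^3$ is not
discussed here.) Theorem \ref{T:main} follows at once from an inequality for
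a single line bundle.

\begin{Theorem}\label{T:est}
Let $(X,\omega)$ satisfy (A). There are constants $a_0,C>0$, depending only
on $(X,\omega)$, such that every singular Hermitian holomorphic line bundle
$(L,h)$ on $X$ with $c_1(L,h)\geq a_0\omega$ satisfies
\[
\frac1V\int_Y|\log P|\,dV\leq n\log(1+A)+C\,,\quad\text{where }
A=\int_Xc_1(L,h)\wedge\omega^{n-1}.
\]
\end{Theorem}

The coefficient $n$ cannot be lowered, since $P=\binom{p+n}{n}/V$ for the
bundle $\cO(p)$ on $\mathbb P^n$ with the Fubini-Study metrics.

The proof rests on two observations. First, no pointwise upper bound for $P$
is needed. Indeed, the integral of $P$ is the dimension of $H^0_{(2)}(X,L)$,
which is $O(A^n)$, so Jensen's inequality controls the positive part of
$\log P$. Second, the negative part is bounded pointwise, up to the singular
set, by an integrable function which does not depend on $(L,h)$. Namely
$P\geq e^{2\rho}/C$, where $\rho$ is built from the holomorphic $n$-vector
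fields on $X$. To see this we apply the Ohsawa-Takegoshi theorem to the
coordinate projections $X\supset U\to\C^n$ of a local embedding, instead of
applying it on coordinate balls in $Y$. The constant then stays bounded near
$X_{\rm sing}$.

For comparison, the proof in \cite{CMM17} resolves the singularities,
constructs a K\"ahler form on the resolution, and twists $L_p$ by growing
multiples of the exceptional divisor. Convergence on $Y$ is then obtained
along subsequences, using normalized local potentials, compactness of
families of plurisubharmonic functions and the Hartogs lemma. A second
compactness argument, which needs the domination hypothesis, treats a
neighborhood of the exceptional divisor. These steps are replaced here by
Lemmas \ref{L:rho} and \ref{L:dim}. The two proofs share the two classical
$L^2$ theorems recalled in Section \ref{SS:L2}. No result of \cite{CMM17} is
used.

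Several ingredients are borrowed. Extending a section from a point and
correcting it by solving a $\db$-equation with a logarithmic pole is
Demailly's method \cite{D92}, which is followed in \cite[Theorem 5.1]{CM15}
and \cite{CMM17}. Removing a hypersurface to obtain a Stein manifold is a
standard device of $L^2$ theory. The dimension bound is a form of Siegel's
lemma (cf.\ \cite[Lemma 2.2.6]{MM07}). Combining the integral of a Bergman
kernel with a convexity inequality is also a known idea, used for instance by
Tsuji \cite{Ts10}. The function $\rho$ is glued by Richberg's method, and the
existence of a complete K\"ahler metric on $Y$, which we reprove, is known
from \cite{D82,O87}. The closest earlier form of Theorem \ref{T:est} known to
us is due to Dinh, Ma and Marinescu \cite[Theorem 4.3]{DMM16}. Using the
sub-mean value inequality, they obtain $\|\log P_p\|_{L^1}=O(\log p)$ for the
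powers of a fixed line bundle on a compact K\"ahler manifold.

Section \ref{S:prelim} states the classical results that we use and
constructs $\rho$. The two theorems are proved in Section \ref{S:proofs}.
Section \ref{S:zeros} records a consequence for random sections.

\section{Preliminaries}\label{S:prelim}

From now on $(X,\omega)$ satisfies (A). The letter $C$ denotes constants
$\geq1$ which may change from line to line. They depend only on $(X,\omega)$
and on choices made on $X$ once and for all, never on a line bundle or on a
variable point.

\subsection{Currents and singular Hermitian metrics}\label{SS:conv}
Our conventions are those of \cite{D85,CMM17}. Smooth forms,
plurisubharmonic (psh) functions and K\"ahler forms on $X$ are locally
restrictions of such objects under embeddings of $X$ in $\C^N$. Currents act
on smooth forms with compact support. A psh function $\varphi$ which is not
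identically $-\infty$ on any open set is locally integrable on $X$ for $dV$
\cite[Proposition 1.8]{D85}, and $dd^c\varphi$ is a positive closed current
on $X$. As $X$ is normal, holomorphic functions and psh functions extend
across $X_{\rm sing}$ (see \cite[p.\,143]{GR84} and \cite[Satz 4]{GR56}).

The weight of $h$ in a local frame $e$ of $L$ is $\varphi=-\log|e|_h$, and
$c_1(L,h)=dd^c\varphi$. When $c_1(L,h)\geq0$ the weights are taken to be psh.
We say that $h$ is \emph{finite at $x$} if $\varphi(x)>-\infty$. This is the
case for almost every $x$. If $S=se$ is a holomorphic section which does not
vanish identically on any open set, we put $[S=0]=dd^c\log|s|$. On $Y$ this
is the current of integration on the divisor of $S$. The definitions give
\begin{equation}\label{e:LP}
[S=0]-c_1(L,h)=dd^c\log|S|_h\,,\qquad
\gamma-c_1(L,h)=\tfrac12\,dd^c\log P\,.
\end{equation}

Let $R=\frac1{2\pi}\ric_\omega$ be the curvature form of
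$K_Y^{-1}=\Lambda^nT_Y$ with the metric induced by $\omega$. Thus
$R=-dd^c\log|\nu|_\omega$ for each local holomorphic frame $\nu$ of
$K_Y^{-1}$. Let $dm$ be Lebesgue measure on $\C^n$. If $g$ is a locally
biholomorphic map from an open subset of $Y$ to $\C^n$ and
$dg=dg_1\wedge\ldots\wedge dg_n$, then
\begin{equation}\label{e:jac}
g^*dm=|dg|^2_\omega\,dV\,,\qquad dd^c\log|dg|_\omega=R\,.
\end{equation}
The first identity fixes our normalization of the dual metrics on $K_Y$ and
$K_Y^{-1}$.

\subsection{$L^2$ estimates and $L^2$ extension}\label{SS:L2}
The first result is Demailly's existence theorem
\cite[Th\'eor\`eme 5.1]{D82} for $(n,1)$-forms with values in
$L\otimes K_Y^{-1}$, which are the same as $(0,1)$-forms with values in $L$.
The metric $\omega$ need not be complete.

\begin{Theorem}[Demailly]\label{T:db}
Assume that $Y$ admits a complete K\"ahler metric. Let $(L,H)$ be a singular
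Hermitian holomorphic line bundle on $Y$ with $c_1(L,H)+R\geq\omega$. For
every $\db$-closed $L$-valued $(0,1)$-form $\alpha$ with
$\int_Y|\alpha|^2_{H,\omega}\,dV<\infty$ there is a section $u$ of $L$ with
$\db u=\alpha$ and $\int_Y|u|_H^2\,dV\leq\int_Y|\alpha|^2_{H,\omega}\,dV$.
\end{Theorem}

The second is the extension theorem on Stein manifolds from the original
paper \cite{OT87} (see also \cite[Theorem 4.1.2]{MV15}).

\begin{Theorem}[Ohsawa-Takegoshi]\label{T:OT}
Let $M$ be a Stein manifold of dimension $q$, let $\psi$ be psh on $M$, and
let $t\in\cO(M)$ satisfy $dt\neq0$ at each point of $Z=\{t=0\}$. For every
holomorphic $(q-1)$-form $\beta$ on $Z$ for which the right side below is
finite, there is a holomorphic $q$-form $G$ on $M$ with $G=\beta\wedge dt$
along $Z$ and
\[
\int_M\frac{e^{-2\psi}}{(1+|t|^2)^2}\,|G\wedge\overline G|
\leq C_0\int_Ze^{-2\psi}\,|\beta\wedge\overline\beta|\,.
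\]
Here $C_0$ is an absolute constant.
\end{Theorem}

\begin{Corollary}\label{C:OT}
Let $g$ be a locally biholomorphic map from a Stein manifold $M$ into the
unit ball of $\C^n$. If $\psi$ is psh on $M$ and $\psi(x)>-\infty$, there is
$f\in\cO(M)$ with $f(x)=1$ and
$\int_M|f|^2e^{-2\psi}\,g^*dm\leq C_ne^{-2\psi(x)}$, where $C_n$ depends only
on $n$.
\end{Corollary}

\begin{proof}
Let $M_q$ be the component through $x$ of
$\{g_l=g_l(x)\text{ for all }l>q\}$. It is a Stein manifold whose canonical
bundle is trivialized by $dg_1\wedge\ldots\wedge dg_q$. Start with the
function $1$ on $M_0=\{x\}$ and apply Theorem \ref{T:OT} on $M_1,\ldots,M_n$
in turn, with $t=g_q-g_q(x)$, so that $|t|<2$. On components not containing
$x$ we always take the zero function.
\end{proof}

\subsection{A weight on the regular locus}\label{SS:rho}
Let $\Omega^n_X$ be the $n$-th exterior power of the sheaf of K\"ahler
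differentials, and let $\cJ$ be the ideal sheaf of $X_{\rm sing}$. The sheaf
$\cF=\mathscr Hom_{\cO_X}(\Omega^n_X,\cJ)$ is coherent, and
$\cF|_Y=K_Y^{-1}$.

Each point of $X$ has a neighborhood $W$ with a closed embedding $z$ into the
unit ball of some $\C^N$, sending the point to $0$. After shrinking $W$ and
rescaling, $\omega$ extends to a K\"ahler form $\wi\omega$ on the ball and
$\cF|_W$ is generated by finitely many sections $\tau_j$. Let $U\Subset W$ be
the component of $\{|z|<1/2\}$ containing the point. It is Stein, and it is
irreducible by normality. Choose a smaller open neighborhood $U'\Subset U$
and a smooth function $0\leq\chi\leq1$, with compact support in $U$, which
equals $1$ near $\overline{U'}$. We fix finitely many such charts for which
the sets $U'$ cover $X$. They carry an index $k$ when more than one is
involved.

For $I=(i_1<\ldots<i_n)$ let $z_I=(z_{i_1},\ldots,z_{i_n})$ and
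$dz_I=dz_{i_1}\wedge\ldots\wedge dz_{i_n}$. The functions
$\tau_j^I=\tau_j(dz_I)$ are holomorphic on $W$, and their common zero set is
$W\cap X_{\rm sing}$. On $W\cap Y$ they are the coordinates of $\tau_j$ under
the inclusion $\Lambda^nT_Y\subset\Lambda^nT_{\C^N}|_Y$. Since $\wi\omega$ is
comparable to the Euclidean metric on $\{|z|\leq1/2\}$,
\begin{equation}\label{e:tau}
C^{-1}\max_I|\tau_j^I|\leq|\tau_j|_\omega\leq C\max_I|\tau_j^I|
\quad\text{on }U\cap Y.
\end{equation}
Moreover, $(\Lambda^nT_{\C^N},\wi\omega)$ has bounded curvature on
$\{|z|\leq1/2\}$, and curvature decreases in holomorphic subbundles
\cite[Ch.\,V, \S14]{D12}. Hence $R\leq C\omega$ on $Y$. In general $R$ has no
such lower bound, and the next lemma makes up for this. When $X$ is smooth
one can simply take $\rho=-1$.

\begin{Lemma}\label{L:rho}
There are a constant $B>0$ and a smooth function $\rho\leq-1$ on $Y$ such
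that
\[
\int_Y|\rho|\,dV<\infty\,,\qquad R+dd^c\rho\geq-B\omega\,.
\]
Moreover, $Y$ admits a complete K\"ahler metric.
\end{Lemma}

\begin{proof}
On $W_k\cap Y$ consider the smooth function
$\rho_k=\frac12\log\sum_j|\tau_{k,j}|^2_\omega$. Writing $\tau_{k,j}=f_j\nu$
in a local frame $\nu$ of $K_Y^{-1}$, we get
\[
R+dd^c\rho_k=\tfrac12\,dd^c\log\textstyle\sum_j|f_j|^2\geq0\,.
\]
Near each point of the compact set $\overline U_k\cap\overline U_l$, either
system of generators is a combination of the other with holomorphic
coefficients. So there is a constant $b$ such that $|\rho_k-\rho_l|\leq b-2$
on $U_k\cap U_l\cap Y$ for all $k,l$.

Let $\mu$ be the regularized maximum \cite[Ch.\,I, Lemma 5.18]{D12}, with all
parameters equal to $1$. It is smooth, convex and nondecreasing in each
variable, its partial derivatives add up to $1$, and
$\max\leq\mu\leq\max+1$. A variable which is at least $2$ below another one
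can be omitted. For $y\in Y$ put
\[
\rho(y)=\mu\big(\rho_k(y)+b\chi_k(y)\,:\;k\text{ such that }y\in U_k\big).
\]
Suppose that $y_0\in U_l'\cap Y$ and $y_0\notin U_k$. Then $\chi_l=1$ and
$\chi_k=0$ near $y_0$, so the $k$-th entry can be omitted there wherever it
occurs. Thus near $y_0$ we may use the fixed set of indices
$\{k:y_0\in U_k\}$. It follows that $\rho$ is smooth and, by convexity, that
\[
R+dd^c\rho\geq\sum_k\frac{\partial\mu}{\partial t_k}\,
\big(R+dd^c\rho_k+b\,dd^c\chi_k\big)\geq-B\omega
\]
for some constant $B>0$. On $U_k\cap Y$ the difference $\rho-\rho_k$ is
bounded. By \eqref{e:tau}, so is the difference between $\rho$ and the
function $\log\max_{j,I}|\tau_{k,j}^I|$, which is psh on $W_k$. Hence $\rho$
is integrable, is bounded above, and tends to $-\infty$ at $X_{\rm sing}$. We
subtract a constant to get $\rho\leq-1$.

Finally, $w=\log(-\rho)$ is an exhaustion function of $Y$. Since
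$R\leq C\omega$ we have $dd^c\rho\geq-C\omega$, and with this last constant
\[
(C+1)\omega-dd^cw=(C+1)\omega+\frac{dd^c\rho}{|\rho|}+dw\wedge d^cw
\geq\omega+dw\wedge d^cw\,.
\]
The left side is therefore a K\"ahler form for which the exhaustion $w$ has
bounded gradient. Such a metric is complete.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:est}}\label{S:proofs}

We first bound the number of sections from above, and then the Bergman kernel
function from below.

\begin{Lemma}\label{L:dim}
If $c_1(L,h)\geq0$ and $A=\int_Xc_1(L,h)\wedge\omega^{n-1}$, then
\[
\dim H^0(X,L)\leq C(1+A)^n.
\]
\end{Lemma}

\begin{proof}
Treating the finitely many components separately, we may assume that $X$ is
connected, hence irreducible. Fix a coordinate ball $D\Subset Y$ with center
$x_0$. Let $S\in H^0(X,L)$ be nonzero. Its vanishing order at $x_0$ is the
Lelong number of $[S=0]$ there. By Lelong's monotonicity formula
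\cite[Ch.\,III, \S5]{D12},
\[
\operatorname{ord}_{x_0}S\leq C\int_D[S=0]\wedge\omega^{n-1}
\leq C\int_X[S=0]\wedge\omega^{n-1}=CA\,.
\]
The equality follows from \eqref{e:LP}, because $\omega^{n-1}$ is a test form
on $X$ with $dd^c\omega^{n-1}=0$. So a section is determined by its Taylor
coefficients of order at most $CA$ at $x_0$. There are at most $(1+CA)^n$ of
these.
\end{proof}

\begin{Proposition}\label{P:low}
There is $a_0>0$, depending only on $(X,\omega)$, such that if
$c_1(L,h)\geq a_0\omega$, then $P(x)\geq e^{2\rho(x)}/C$ at every $x\in Y$
where $h$ is finite.
\end{Proposition}

\begin{proof}
Choose a chart from Section \ref{SS:rho} with $x\in U'$, and set
\[
\eta=n\chi\log|z-z(x)|\leq0\,,
\]
extended by zero outside $U$. The function $\eta$ is psh on the interior of
$\{\chi=1\}$. On the rest of $\supp\chi$ we have $|z-z(x)|\geq1/C$. Therefore
\begin{equation}\label{e:eta}
dd^c\eta\geq-B'\omega\,,\qquad|\db\chi|^2_\omega\,e^{-2\eta}\leq C\,,
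\end{equation}
with $B'>0$ independent of $x$ and of the chart. We take $a_0=B+B'+1$.

\smallskip

{\em Step 1. A local section.} Pick $j$ with $\tau_j(x)\neq0$, and then $I$
for which $|\tau_j^I(x)|$ is largest. Since
$|\tau_j^I|=|\tau_j|_\omega|dz_I|_\omega$, \eqref{e:tau} gives
\begin{equation}\label{e:proj}
|dz_I(x)|_\omega\geq1/C\,.
\end{equation}
By Cartan's Theorem A there are sections $e\in H^0(U,L)$ and
$e'\in H^0(U,L^{-1})$ which do not vanish at $x$. Let
\[
F=\tau_j^I\,\langle e',e\rangle\in\cO(U)\,,\qquad M=U\setminus\{F=0\}\,.
\]
Then $M$ is Stein and contains $x$. It lies in $Y$, because $\tau_j^I$
vanishes on $X_{\rm sing}$. On $M$ the section $e$ is a frame and $z_I$ is
locally biholomorphic. The function
\[
\psi=-\log|e|_h+\rho+\log|dz_I|_\omega
\]
is psh on $M$, since $dd^c\psi=c_1(L,h)+dd^c\rho+R\geq0$ by \eqref{e:jac} and
Lemma \ref{L:rho}. Let $f$ be given by Corollary \ref{C:OT} with $g=z_I$, and
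put $s=fe$. Then $s(x)=e(x)$, and \eqref{e:jac} and \eqref{e:proj} yield
\begin{equation}\label{e:loc}
\int_M|s|_h^2\,e^{-2\rho}\,dV=\int_M|f|^2e^{-2\psi}\,z_I^*dm
\leq C_ne^{-2\psi(x)}\leq C|e(x)|_h^2\,e^{-2\rho(x)}.
\end{equation}
The weights of $h$ are locally bounded above, so $s$ is locally square
integrable on the manifold $U\cap Y$. Hence it extends holomorphically across
$\{F=0\}$ to $U\cap Y$.

\smallskip

{\em Step 2. A global section.} The metric $H=he^{-2\rho-2\eta}$ on $L|_Y$
satisfies $H\geq h$ and
\[
c_1(L,H)+R\geq(a_0-B-B')\,\omega=\omega\,.
\]
By Lemma \ref{L:rho} we may apply Theorem \ref{T:db} to
$\alpha=\db(\chi s)=s\,\db\chi$. In view of \eqref{e:eta} and \eqref{e:loc},
we obtain $u$ with $\db u=\db(\chi s)$ on $Y$ and
\begin{equation}\label{e:u}
\int_Y|u|_H^2\,dV\leq C\int_M|s|_h^2\,e^{-2\rho}\,dV
\leq C|e(x)|_h^2\,e^{-2\rho(x)}.
\end{equation}
Near the regular point $x$ the section $u$ is holomorphic and
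$e^{-2\eta}=|z-z(x)|^{-2n}$ is not integrable. Hence $u(x)=0$. The section
$S=\chi s-u$ is holomorphic on $Y$, and so on $X$ by normality. It satisfies
$S(x)=e(x)\neq0$. By \eqref{e:loc} and \eqref{e:u},
\[
\|S\|^2\leq C|S(x)|^2_h\,e^{-2\rho(x)}.
\]
The proposition follows, since $|S(x)|_h^2\leq P(x)\|S\|^2$ by the
Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:est}]
By Proposition \ref{P:low},
\[
|\log P|\leq\log(1+P)+2|\rho|+\log C\quad\text{almost everywhere.}
\]
The function $\rho$ is integrable and does not depend on $(L,h)$. Since
$\int_YP\,dV=\dim H^0_{(2)}(X,L)$, Jensen's inequality and Lemma \ref{L:dim}
give
\[
\frac1V\int_Y\log(1+P)\,dV\leq\log\Big(1+\frac{\dim H^0(X,L)}V\Big)
\leq n\log(1+A)+C\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $A_p\geq a_p\int_X\omega^n\to\infty$, and $a_p\geq a_0$ for large
$p$. Thus Theorem \ref{T:est} gives
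\[
\frac1{A_p}\int_Y|\log P_p|\,dV=O\Big(\frac{\log A_p}{A_p}\Big),
\]
which proves (i). For a smooth $(n-1,n-1)$-form $\Phi$ on $X$, the function
$dd^c\Phi/dV$ is bounded on $Y$. By \eqref{e:LP},
\[
\big|\langle\gamma_p-c_1(L_p,h_p),\Phi\rangle\big|
=\frac12\,\Big|\int_Y\log P_p\;dd^c\Phi\Big|=O(\log A_p)\,.
\]
This proves (ii), and the last assertion follows from (ii).
\end{proof}

\section{Zeros of random holomorphic sections}\label{S:zeros}

Let $d_p=\dim H^0_{(2)}(X,L_p)$. By Proposition \ref{P:low} we may assume,
after discarding finitely many $p$, that $P_p>0$ almost everywhere. Let
$\lambda_p$ be the unitarily invariant probability measure on the unit sphere
of $H^0_{(2)}(X,L_p)$, and let $\lambda_\infty=\prod_p\lambda_p$.

Lemma \ref{L:dim} shows that $(\log d_p)/A_p\to0$. So the growth condition on
$d_p$ in \cite[Theorem 4.2]{CMM17}, which is checked there in two special
cases, always holds. The same lemma gives the following version of
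\cite[Theorem 4.1]{CMM17}, where domination and $\sum A_p^{-2}<\infty$ are
assumed. Exponential estimates of the kind used in the proof go back to Dinh
and Sibony \cite{DS06}. For more general probability measures see
\cite{BCM20}.

\begin{Corollary}\label{C:zeros}
Assume (A), (B), and that $\sum_pe^{-\varepsilon A_p}<\infty$ for every
$\varepsilon>0$. Then $\lambda_\infty$-almost every sequence $\{\sigma_p\}$
satisfies
\[
\frac1{A_p}\log|\sigma_p|_{h_p}\to0\ \text{ in }L^1(X,\omega^n)\,,\qquad
\frac1{A_p}\big([\sigma_p=0]-c_1(L_p,h_p)\big)\to0\ \text{ weakly on }X.
\]
\end{Corollary}

\begin{proof}
For almost every $x$, the random variable
$\xi_p(x)=|\sigma_p(x)|_{h_p}/\sqrt{P_p(x)}\leq1$ has the law of the modulus
of one coordinate on the unit sphere of $\C^{d_p}$. Thus
$\lambda_p(\xi_p(x)<t)=1-(1-t^2)^{d_p-1}\leq d_pt^2$ for $0<t<1$, and
\[
\int\xi_p(x)^{-1}\,d\lambda_p\leq\int_0^\infty\min\{1,d_pr^{-2}\}\,dr
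=2\sqrt{d_p}\,.
\]
Put $Z_p=\frac1V\int_Y|\log\xi_p|\,dV$. Jensen's inequality and Tonelli's
theorem give $\int e^{Z_p}d\lambda_p\leq2\sqrt{d_p}$. By Lemma \ref{L:dim},
for each $\varepsilon>0$ and all large $p$,
\[
\lambda_p(Z_p>2\varepsilon A_p)\leq2\sqrt{d_p}\,e^{-2\varepsilon A_p}
\leq e^{-\varepsilon A_p}.
\]
So $Z_p/A_p\to0$ almost surely, by the Borel-Cantelli lemma. The first
assertion now follows from Theorem \ref{T:main}(i), and the second from
\eqref{e:LP}.
\end{proof}

\begin{thebibliography}{DMM16}

\bibitem[BCM20]{BCM20} T. Bayraktar, D. Coman and G. Marinescu,
\emph{Universality results for zeros of random holomorphic sections},
Trans. Amer. Math. Soc. {\bf 373} (2020), 3765--3791.

\bibitem[CMM17]{CMM17} D. Coman, X. Ma and G. Marinescu,
\emph{Equidistribution for sequences of line bundles on normal K\"ahler
spaces}, Geom. Topol. {\bf 21} (2017), 923--962; arXiv:1412.8184.

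\bibitem[CM15]{CM15} D. Coman and G. Marinescu,
\emph{Equidistribution results for singular metrics on line bundles},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 48} (2015), 497--536.

\bibitem[D82]{D82} J.-P. Demailly,
\emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel
holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
compl\`ete}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 15} (1982), 457--511.

\bibitem[D85]{D85} J.-P. Demailly,
\emph{Mesures de Monge-Amp\`ere et caract\'erisation g\'eom\'etrique des
vari\'et\'es alg\'ebriques affines}, M\'em. Soc. Math. France (N.S.)
{\bf 19} (1985).

\bibitem[D92]{D92} J.-P. Demailly,
\emph{Regularization of closed positive currents and intersection theory},
J. Algebraic Geom. {\bf 1} (1992), 361--409.

\bibitem[D12]{D12} J.-P. Demailly,
\emph{Complex analytic and differential geometry}, online book,
Institut Fourier, Grenoble, 2012.

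\bibitem[DMM16]{DMM16} T.-C. Dinh, X. Ma and G. Marinescu,
\emph{Equidistribution and convergence speed for zeros of holomorphic
sections of singular Hermitian line bundles},
J. Funct. Anal. {\bf 271} (2016), 3082--3110; arXiv:1411.4705.

\bibitem[DS06]{DS06} T.-C. Dinh and N. Sibony,
\emph{Distribution des valeurs de transformations m\'eromorphes et
applications}, Comment. Math. Helv. {\bf 81} (2006), 221--258.

\bibitem[GR56]{GR56} H. Grauert and R. Remmert,
\emph{Plurisubharmonische Funktionen in komplexen R\"aumen},
Math. Z. {\bf 65} (1956), 175--194.

\bibitem[GR84]{GR84} H. Grauert and R. Remmert,
\emph{Coherent analytic sheaves}, Grundlehren Math. Wiss. 265,
Springer, 1984.

\bibitem[MM07]{MM07} X. Ma and G. Marinescu,
\emph{Holomorphic Morse inequalities and Bergman kernels},
Progr. Math. 254, Birkh\"auser, 2007.

\bibitem[MV15]{MV15} J. D. McNeal and D. Varolin,
\emph{$L^2$ estimates for the $\db$ operator},
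Bull. Math. Sci. {\bf 5} (2015), 179--249; numbering as in arXiv:1502.08047.

\bibitem[O87]{O87} T. Ohsawa,
\emph{Hodge spectral sequence on compact K\"ahler spaces},
Publ. Res. Inst. Math. Sci. {\bf 23} (1987), 265--274.

\bibitem[OT87]{OT87} T. Ohsawa and K. Takegoshi,
\emph{On the extension of $L^2$ holomorphic functions},
Math. Z. {\bf 195} (1987), 197--204.

\bibitem[ShZ99]{ShZ99} B. Shiffman and S. Zelditch,
\emph{Distribution of zeros of random and quantum chaotic sections of
positive line bundles}, Comm. Math. Phys. {\bf 200} (1999), 661--683.

\bibitem[Ti90]{Ti90} G. Tian,
\emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem[Ts10]{Ts10} H. Tsuji,
\emph{Dynamical construction of K\"ahler-Einstein metrics},
Nagoya Math. J. {\bf 199} (2010), 107--122.

\end{thebibliography}

\end{document}
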